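\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{pr}{\begin{proof}[\textbf{Proof:}]}{\end{proof}}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dims}{\dim^\tau}
\newcommand{\p}{\mathsf p}
\newcommand{\TCD}{\mathsf{TCD^e_p}}
\newcommand{\wTCD}{\mathsf{wTCD^e_p}}
\newcommand{\TMCP}{\mathsf{TMCP^e}}

\title{Lorentzian Hausdorff measure: optimal regularity and dimension bounds from timelike Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

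\begin{abstract}
We study the Lorentzian Hausdorff measures and the geometric dimension of McCann and S\"amann. On a strongly causal spacetime with $C^{1,1}$ metric, the top-dimensional measure is the volume. In dimension at least three this regularity is optimal: under any weaker modulus of continuity for the first derivatives the measure can vanish identically. In particular, the volume formula stated in the literature for continuous metrics is false. We then turn to Lorentzian length spaces without manifold structure. If such a space is regular and timelike non-branching and satisfies $\TMCP(K,N)$ in both time directions, then its geometric dimension is at most $N$ outside a null set. The null set cannot be removed, as we show by constructing a non-branching $\TCD(0,4)$-space of infinite geometric dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

Non-smooth spacetimes occur in General Relativity as models of matter with sharp boundaries, as extensions beyond horizons and as limits of smooth solutions. The \emph{Lorentzian length spaces} of Kunzinger and S\"amann \cite{KS18} give a common setting for their study. Cavalletti and Mondino \cite{CM24} equipped this setting with lower timelike Ricci curvature bounds, namely the timelike curvature-dimension conditions $\mathsf{(w)TCD^e_p}(K,N)$ and the timelike measure contraction property $\TMCP(K,N)$. The parameter $N$ is meant to bound the dimension. In positive signature two basic facts support this reading: the Hausdorff measure of a continuous Riemannian metric is its volume, and a $\mathsf{CD}(K,N)$-space has Hausdorff dimension at most $N$ \cite[Cor.~2.5]{Stu06}.

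McCann and S\"amann \cite{MS22} introduced Lorentzian measures $\V^s$, built from coverings by causal diamonds, and an associated \emph{geometric dimension} $\dims$. They gave counterparts of both facts for an $n$-dimensional spacetime $(M,g)$ with continuous metric. Their Theorem 4.8 asserts that $\V^n=\vol^g$ if $(M,g)$ is strongly causal and causally plain. Their Theorem 5.2 derives $n\le N+1$ from $\wTCD(K,N)$ for the volume measure. Their Corollary 5.3 derives $n\le N$ from timelike non-branching and $\TMCP(K,N)$ in both time directions.

Braun \cite{Bra23} later obtained $n\le N$ for Lipschitz spacetimes from his R\'enyi version of the curvature-dimension condition. The measures were studied further by Kubota \cite{Kub25,Kub26}, and Borza, Rigoni and Zoghlami \cite{BRZ25} computed them on the sub-Lorentzian Heisenberg group. For general spaces, the closest work we know is that of Che, Gieger and S\"amann \cite{CGS26}. They prove doubling and packing estimates for diamonds when $\TMCP(K,N)$ is supplemented by an upper sectional curvature bound, and covering estimates for generalized cones. We are not aware of an earlier bound on $\dims$ in a general Lorentzian length space that follows from Ricci bounds.

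The goal of this article is to find out how much of the two facts survives in Lorentzian signature. In both cases the answer is decided by nearly null directions.

\subsection{Main results and outline of the article}

For a Borel measure $m$ on $X$ define its \emph{essential dimension}
\[
\dims(m):=\inf\{\dims(R):R\subseteq X\text{ Borel},\ m(X\setminus R)=0\}.
\]
In Section \ref{sec-vol} we determine the regularity needed for the volume formula.

\begin{thm}[Optimal regularity for the volume formula]\label{thm-vol}\leavevmode
\begin{enumerate}
\item Let $(M,g)$ be a strongly causal spacetime of dimension $n\ge2$ with $g\in C^{1,1}_{\rm loc}$. Then $\V^n=\vol^g$.
\item Let $n\ge3$ and let $\varpi$ be a concave modulus of continuity with $\varpi(r)/r\to\infty$ as $r\searrow0$. There are globally hyperbolic, causally plain metrics $g$ on $\R^n$, arbitrarily close to the Minkowski metric in $C^{1,\varpi}$, such that
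\[
\V^n\equiv0\qquad\text{and}\qquad\dims(\vol^g)=2.
\]
\end{enumerate}
\end{thm}

Part (ii) applies to $C^{1,\alpha}$ for every $\alpha<1$ and contradicts \cite[Thm.~4.8]{MS22}. The proof given there of $\vol^g\le\V^n$ uses Federer's density theorem \cite[2.10.17(2)]{Fed69}, which needs a volume estimate for \emph{all} small diamonds. The estimate supplied, \cite[Lem.~4.7]{MS22}, covers only diamonds whose vertices lie on a coordinate time line. Thus part (i) also needs a new proof.

Section \ref{sec-ric} relates the synthetic and geometric dimensions. The terminology is fixed in Subsection \ref{subsec-lls}.

\begin{thm}[Synthetic dominates essential dimension]\label{thm-ae}
Let $X$ be a regular, timelike non-branching measured space such that $X$ and its causal reversal satisfy $\TMCP(K,N)$, where $K\in\R$ and $N\in[1,\infty)$. Then there is a Borel set $R$ with $m(X\setminus R)=0$ on which $\V^N$ is $\sigma$-finite and absolutely continuous with respect to $m$. In particular, $\dims(m)\le N$.
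\end{thm}

No manifold, doubling condition or sectional curvature bound is assumed, and Minkowski spacetime shows that the bound is sharp. Without regularity and non-branching there is no bound at all (Proposition \ref{prop-branch}). For continuous spacetimes, however, a one-sided $\TMCP(K,N)$ for any reference measure already gives $n\le N$ (Theorem \ref{thm-cont}). This establishes the improvement from $N+1$ to $N$ anticipated at the end of \cite[Sec.~5]{MS22}.

The metric theory suggests that one may take $R=X$. Section \ref{sec-ex} shows that this fails even under the stronger curvature-dimension condition.

\begin{thm}[A $\mathsf{TCD}$-space of infinite dimension]\label{thm-ex}
There is a regular, timelike non-branching measured space $X$, homeomorphic to a four-dimensional manifold with boundary, which satisfies $\TCD(0,N)$ for all $N\ge4$ and $\p\in(0,1)$, and has $\dims(X)=\infty$.
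\end{thm}

We do not settle the optimal regularity in Theorem \ref{thm-vol} for $n=2$, nor the dimension of the exceptional null set in its part (ii). The space in Theorem \ref{thm-ex} is of Finsler type. Whether such examples exist for $N<4$, or among infinitesimally Minkowskian spaces, remains open.

\subsection{Notation and conventions}

Spacetimes have signature $(-+\dots+)$, $\eta$ is the Minkowski metric, and $|E|$ is the Lebesgue measure of $E$. The causal and chronological relations are $\le$ and $\ll$, the time separation is $\tau$, and $J(p,q)=\{z:p\le z\le q\}$. Following \cite{MS22}, set $\rho_s(J(p,q))=\omega_s\tau(p,q)^s$ for $p<q$ and $s>0$. Here $\omega_s>0$, and $\omega_n$ is the volume of a diamond of unit time separation in $\R^n_1$. Then
\[
\V^s_\delta(A)=\inf\Big\{\sum_i\rho_s(J_i):A\subseteq\bigcup_iJ_i,\ \diam J_i\le\delta\Big\},\qquad\V^s=\sup_{\delta>0}\V^s_\delta,
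\]
and $\dims(A)=\inf\{s:\V^s(A)<\infty\}$. Diameters refer to the background metric. In all our spaces $\tau(p,q)\to0$ locally uniformly as $\diam J(p,q)\to0$. Hence $\dims(A)\le s$ whenever $\V^s$ is $\sigma$-finite on $A$, cf.\ \cite[Lem.~3.3]{MS22}.

\subsection{Background on timelike Ricci curvature bounds}\label{subsec-lls}

A \emph{measured space} is a globally hyperbolic Lorentzian length space $(X,d,\ll,\le,\tau)$ with $(X,d)$ proper, together with a Radon measure $m$ of full support. We use the following properties \cite{KS18,Min23}. The relation $\le$ is a closed partial order, $\tau$ is finite and continuous, and $I^\pm(x)\ne\emptyset$. The set $J(A,B)=J^+(A)\cap J^-(B)$ is compact for compact $A,B$. Causally related points are joined by maximal causal curves.

For $x\ll y$ and $t\in[0,1]$ let
\[
Z_t(x,y)=\{z\in J(x,y):\tau(x,z)=t\tau(x,y),\ \tau(z,y)=(1-t)\tau(x,y)\}.
\]
Unions over the first or second argument are written $Z_t(B,y)$ and $Z_t(x,B)$. A \emph{geodesic} is a continuous $\gamma\colon[0,1]\to X$ with $\tau(\gamma_s,\gamma_t)=(t-s)\tau(\gamma_0,\gamma_1)>0$ for $s<t$. The space is \emph{regular} if maximal curves between chronologically related points are timelike. In that case $Z_0(x,y)=\{x\}$, $Z_1(x,y)=\{y\}$, and every point of $Z_t(x,y)$ lies on a geodesic from $x$ to $y$. The space is \emph{timelike non-branching} if geodesics that agree on an initial or a final interval coincide.

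For $\p\in(0,1)$ let $\ell_\p(\mu,\nu)$ be the supremum of $\|\tau\|_{L^\p(\pi)}$ over causal couplings $\pi$. It satisfies the reverse triangle inequality. An $\ell_\p$-geodesic satisfies $\ell_\p(\mu_s,\mu_t)=(t-s)\ell_\p(\mu_0,\mu_1)$ for $s<t$. Put $U_N(\rho m)=\exp(-\frac1N\int\rho\log\rho\,dm)$. We recall from \cite[Sec.~3]{CM24}:
\begin{itemize}
\item $\TCD(0,N)$ asks that timelike $\p$-dualizable measures of finite entropy be joined by an $\ell_\p$-geodesic along which $U_N$ is concave. Such measures have an optimal coupling concentrated on $\{x\ll y\}$.
\item $\TMCP(K,N)$ asks that every compactly supported $\mu_0$ of finite entropy concentrated on $I^-(y)$ be joined to $\delta_y$ by an $\ell_\p$-geodesic with $U_N(\mu_t)\ge\sigma^{(1-t)}_{K/N}(\|\tau(\cdot,y)\|_{L^2(\mu_0)})\,U_N(\mu_0)$.
\end{itemize}
Both conditions weaken as $N$ grows, and $\wTCD(K,N)$ implies $\TMCP(K,N)$ in both time directions. With $K_-=\max(-K,0)$, the distortion coefficients satisfy $\sigma^{(1-t)}_{K/N}(\theta)\ge(1-t)e^{-t\theta\sqrt{K_-/N}}$, with equality if $K=0$.

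If $\mu_0$ is uniform on a compact set $B\subseteq I^-(y)$, then $\mu_t$ is concentrated on $Z_t(B,y)$. Jensen's inequality therefore gives
\begin{equation}\label{eq-mc}
m(Z_t(B,y))\ge(1-t)^Ne^{-\kappa t}m(B),\qquad\kappa=\sqrt{NK_-}\,\max_B\tau(\cdot,y).
\end{equation}
This and its time reversal are the only consequences of $\TMCP(K,N)$ that we use.

\section{Compatibility for spacetimes}\label{sec-vol}

We begin with the half of \cite[Thm.~4.8]{MS22} that holds in general.

\begin{prop}[Upper bound by the volume]\label{prop-up}
On a strongly causal spacetime with continuous metric, $\V^n\le\vol^g$. In particular $\dims(M)\le n$.
\end{prop}
\begin{pr}
Fix $\eps>0$ and a chart $(t,x)$ with $g(0)=\eta$. For $z$ near $0$ and small $r$, the set $D(z,r)=\{|t-t(z)|+|x-x(z)|\le r\}$ lies in the diamond with vertices $z\pm(1+\eps)r\partial_t$. By strong causality this diamond has diameter $O(r)$ and time separation at most $2(1+\eps)^2r$. The sets $D(z,r)$ are the balls of a norm, and $|D(z,r)|=\omega_n(2r)^n$. By Vitali's theorem, Lebesgue measure can be computed from coverings by small such balls. Hence $\V^n\le(1+\eps)^{2n+1}\vol^g$ near $0$. Partition $M$ into countably many such pieces and let $\eps\searrow0$.
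\end{pr}

\subsection{Metrics of class $C^{1,1}$}

For a fixed timelike direction, the volume expansion of small diamonds is classical \cite{GS07}. We need an estimate that is uniform up to the light cone.

\begin{lem}[Uniform isodiametric inequality]\label{lem-iso}
Let $(M,g)$ be strongly causal with $g\in C^{1,1}_{\rm loc}$, and let $p_0\in M$. As $p,q\to p_0$ with $p<q$,
\[
\vol^g(J(p,q))\le(1+o(1))\,\omega_n\tau(p,q)^n.
\]
\end{lem}
\begin{pr}
Use a chart $(t,x)$ centered at $p_0$ with $g(p_0)=\eta$. Below, $o(1)$ is uniform as the points involved tend to $p_0$. By \cite[Thms.~4--6]{Min15}, small coordinate balls are convex normal neighborhoods. If $\gamma\colon[0,1]\to M$ is the geodesic from $p$ to $z$ in such a ball, then $\sigma(p,z):=g(\dot\gamma,\dot\gamma)$ is $C^1$ and $d_z\sigma=2g(\dot\gamma(1),\cdot)$. By the same theorems and strong causality, $p<z$ implies that $\gamma$ is future directed causal and $\sigma(p,z)=-\tau(p,z)^2$.

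These geodesics have speed $o(1)$, and the Christoffel symbols are Lipschitz. So the difference $\Delta$ of the geodesics from $p$ to $z$ and to $z'$ satisfies $|\ddot\Delta|\le o(1)(|\Delta|+|\dot\Delta|)$ and $\Delta(0)=0$. Hence $\dot\Delta(1)=z-z'+o(1)|z-z'|$, and
\[
d_z\sigma(p,z)-d_z\sigma(p,z')=2\eta(z-z',\cdot)+o(1)|z-z'|.
\]
Fix a small $\eps>0$. Near $p_0$, the function $\sigma(p,\cdot)-(1-\eps)|x|^2$ is therefore convex on each slice $t=\mathrm{const}$. The same holds for $\sigma(\cdot,q)-(1-\eps)|x|^2$.

Let $\gamma$ now run from $p$ to $q$, put $\tau=\tau(p,q)$, and define $a_s\in\R^{n-1}$ by $a_s\cdot\xi=g(\dot\gamma_s,(0,\xi))$. Set $a=a_0$ and $T=\sqrt{\tau^2+|a|^2}$. The geodesic equation gives
\[
\tfrac d{ds}t(\gamma_s)=(1+o(1))T,\qquad|a_s-a|=o(1)T.
\]
Suppose that $\gamma_s+(0,\xi)\in J(p,q)$. Both $\sigma(p,\cdot)$ and $\sigma(\cdot,q)$ are nonpositive at this point. Comparison with their values and gradients at $\gamma_s$ yields
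\begin{equation}\label{eq-lens}
(1-\eps)|\xi|^2\le\min\{s^2\tau^2-2s\,a_s\cdot\xi,\ (1-s)^2\tau^2+2(1-s)\,a_s\cdot\xi\}.
\end{equation}
Let $D_s$ be the set defined by \eqref{eq-lens} with $\eps=0$ and $a$ in place of $a_s$. Up to translation, it is the slice at height $sT$ of the Minkowski diamond with vertices $0$ and $(T,a)$. Thus $T\int_0^1|D_s|\,ds=\omega_n\tau^n$.

If $|a|\ge\tau$, there is a linear map $L_s=\mathrm{Id}+o(1)$ with $a_s\cdot\xi=a\cdot L_s\xi$. Then \eqref{eq-lens} implies $(1-2\eps)L_s\xi\in D_s$. If $|a|<\tau$, we may assume $|a_s-a|\le\eps\tau$. Then $2b|a_s-a||\xi|\le\eps(b^2\tau^2+|\xi|^2)$ for $b=s$ and $b=1-s$, and \eqref{eq-lens} implies $(1-2\eps)\xi\in D_s$. In both cases the slice of $J(p,q)$ through $\gamma_s$ has measure at most $(1+o(1))(1-2\eps)^{1-n}|D_s|$. Integrate in $t$ and let $\eps\searrow0$.
\end{pr}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-vol}(i):}]
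Given $\eps>0$, summing Lemma \ref{lem-iso} over coverings gives $\vol^g\le(1+\eps)\V^n$ near every point, hence on $M$. Combine this with Proposition \ref{prop-up}.
\end{proof}

\subsection{Metrics below $C^{1,1}$}

The counterexample rests on the refocusing of light cones in plane waves, observed by Penrose \cite{Pen65}. Put $k=n-2\ge1$. Let $\mathcal B$ be the Banach space obtained by closing $C_c^\infty(\R\times\R^k)$ in the norm
\[
\|H\|=\|H\|_{C^1}+\sup_{a\ne b}\frac{|\nabla H(a)-\nabla H(b)|}{\varpi(|a-b|)}.
\]
For $H\in\mathcal B$ consider the metric
\[
g_H=-du\,dv+|dx|^2-H(u,x)\,du^2,
\]
with $\partial_v$ future directed. Its volume is half of Lebesgue measure. Its cones lie in those of the flat metric obtained by replacing $H$ with $\sup H$. So $g_H$ is globally hyperbolic, and $\diam J(p,q)\le C|p-q|$ with $C$ depending only on a bound for $\|H\|_\infty$. Being Lipschitz, $g_H$ is causally plain \cite[Cor.~1.17]{CG12}.

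For $p=(u_0,x_0,v_0)$ and $q=(u_1,x_1,v_1)$ with $u_0<u_1$, let $S(p,q)$ be the infimum of
\[
S_H[x]=\int_{u_0}^{u_1}\big(|x'|^2-H(u,x)\big)\,du
\]
over curves from $x_0$ to $x_1$. A $C^1$ curve with $S_H[x]\le v_1-v_0$ lifts to a causal curve from $p$ to $q$, on which $v'-|x'|^2+H$ is constant. Conversely, every causal curve from $p$ to $q$ projects to a curve with $S_H[x]\le v_1-v_0$. These lifts and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq-pp}
\tau(p,q)^2=(u_1-u_0)\big(v_1-v_0-S(p,q)\big)\qquad(p\le q).
\end{equation}

\begin{lem}[Covering by refocusing diamonds]\label{lem-guide}
There is $c_k>0$ with the following property. Let $Q\subseteq\R\times\R^k$ be an open cube with sides parallel to the axes, $s>2$ and $j\in\mathbb N$. Then $\mathcal B$ has an open dense subset on which
\[
\V^s_{1/j}(E\times[-j,j])\le2^{-j}\quad\text{for some compact }E\subseteq Q\text{ with }|E|\ge c_k|Q|.
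\]
\end{lem}
\begin{pr}
Let $H_0\in C_c^\infty$. We find $H$ arbitrarily close to $H_0$ such that the assertion holds near $H$. Let $C_0$ bound the Hessian of $H_0$ and write $Q=I\times Q'$. We choose $\ell\in(0,1)$ small depending on $H_0,Q,j$, and afterwards $w>0$ small. Put $\nu=\pi/\ell$, so that we may assume $\nu^2\ge3C_0$. Place at least $|I|/(4\ell)$ disjoint intervals $(u_0-\ell,u_0+2\ell)$ in $I$. We make the same modification over each of them.

Let $\xi_i$ run through the points of $10w\mathbb Z^k$ in the cube concentric with $Q'$ of half the side length. Solve
\[
\phi_i''=-\tfrac12\nabla_xH_0(u,\phi_i),\qquad\phi_i(u_0)=\xi_i,\quad\phi_i'(u_0)=0.
\]
Set $z_i=x-\phi_i(u)$. For small $\ell$ and $w$, Gronwall's inequality gives $|\phi_i-\phi_{i'}|\ge5w$ for $i\ne i'$, and the tubes $\{|z_i|\le2w\}$ lie in $Q$. Define
\[
h_i=H_0(u,\phi_i)+\nabla_xH_0(u,\phi_i)\cdot z_i+\nu^2|z_i|^2,\qquad H=H_0+\chi(u)\sum_i\beta(z_i/w)(h_i-H_0).
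\]
Here $\chi$ and $\beta$ are smooth with values in $[0,1]$. The function $\chi$ is supported in $(u_0-\ell,u_0+2\ell)$ and equals $1$ on $[u_0,u_0+\ell]$. The function $\beta$ is supported in $\{|z|<2\}$ and equals $1$ on $\{|z|\le1\}$.

Since $h_i-H_0$ vanishes to second order on $\{z_i=0\}$, the difference $H-H_0$ is $O(w)$ in $C^1$ and $O(1)$ in $C^2$ as $w\searrow0$. Hence $\|H-H_0\|=O(w+w/\varpi(w))\to0$.

We claim that $H\le h_i$ on $[u_0,u_0+\ell]\times\R^k$ for every $i$. We have
\[
(\nu^2-C_0)|z_i|^2\le h_i-H_0\le(\nu^2+C_0)|z_i|^2.
\]
This proves the claim outside the other tubes. Inside another tube we have $|z_i|\ge3w$, so
\[
H-H_0\le4w^2(\nu^2+C_0)\le\tfrac49(\nu^2+C_0)|z_i|^2\le h_i-H_0.
\]

Let $z$ vanish at $u_0$ and $u_0+\ell$. The claim, the equation for $\phi_i$ and Wirtinger's inequality give
\[
S_H[\phi_i+z]\ge S_i+\int_{u_0}^{u_0+\ell}(|z'|^2-\nu^2|z|^2)\,du\ge S_i,\qquad S_i:=S_{H_0}[\phi_i].
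\]
Equality holds for $z=\zeta\sin\nu(u-u_0)$ with $|\zeta|\le w$. These minimizers pass through every point of
\[
E_i=\{|u-u_0-\ell/2|\le\ell/3,\ |z_i|\le w/2\}.
\]
Let $\psi_i(u,x)$ be the action of such a minimizer up to $(u,x)\in E_i$. It is a bounded function. The union $E$ of all $E_i$, over all intervals, has $|E|\ge c_k|Q|$ with $c_k$ depending only on $k$.

Now let $\eps>0$ and $\|H'-H\|_\infty\le\eps$, so that actions change by at most $\eps$. For $v_0\in\eps\mathbb Z$ take
\[
p=(u_0,\phi_i(u_0),v_0),\qquad q=(u_0+\ell,\phi_i(u_0+\ell),v_0+S_i+3\eps).
\]
For the metric $g_{H'}$ we have $\tau(p,q)^2\le4\eps$ by \eqref{eq-pp}, and
\[
J(p,q)\supseteq\{(u,x,v):(u,x)\in E_i,\ \eps\le v-v_0-\psi_i(u,x)\le2\eps\}.
\]
The diameter of $J(p,q)$ is $O(\ell+\eps)$ with a constant depending only on $H_0$, so it is at most $1/j$. With $\ell$ and $w$ fixed, $O(1/\eps)$ of these diamonds cover $E\times[-j,j]$. Their total cost is $O(\eps^{s/2-1})$, which is at most $2^{-j}$ for small $\eps$.
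\end{pr}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-vol}(ii):}]
By Baire's theorem, a dense set of $H\in\mathcal B$ satisfies Lemma \ref{lem-guide} for all rational cubes $Q$, all rational $s>2$ and all $j$. Fix such an $H$. For given $Q$ and $s$, the set $E=\limsup_jE^{(j)}$ formed from the sets in the lemma has $|E|\ge c_k|Q|$ and $\V^s(E\times\R)=0$. The union of these sets over $Q$ has full measure by Lebesgue's density theorem. Intersecting over $s$ gives a set $R$ of full volume with $\V^s(R)=0$ for all $s>2$. Proposition \ref{prop-up} gives $\V^n(\R^n\setminus R)=0$. Hence $\V^n\equiv0$ and $\dims(\vol^g)\le2$.

Conversely, each line parallel to $\partial_v$ meets $J(p,q)$ in an interval of length at most $v_1-v_0-S(p,q)$. By \eqref{eq-pp}, $\vol^g(J(p,q))\le C\tau(p,q)^2(\diam J(p,q))^k$; diamonds with $u_0=u_1$ have zero volume. So $\V^2$ is infinite on every set of positive volume.
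\end{proof}

\section{Timelike Ricci curvature bounds}\label{sec-ric}

\subsection{Continuous spacetimes}

\begin{thm}[Synthetic dominates manifold dimension]\label{thm-cont}
Let $(M,g)$ be a continuous, globally hyperbolic, causally plain spacetime of dimension $n$. If it satisfies $\TMCP(K,N)$ for some Radon measure $m$ of full support, then $\dims(M)\le n\le N$.
\end{thm}
\begin{pr}
The first inequality is Proposition \ref{prop-up}. Take a chart with $g(0)=\eta$ and let $B(z,r)$ denote closed coordinate balls. Rescale by $1/r$ about $z$ and let $z\to0$, $r\to0$. Strong causality and comparison with constant metrics show that the rescaled time separation converges locally uniformly to that of $\eta$. Likewise the rescaled diamonds stay bounded, and limits of causal pairs are $\eta$-causal. So limits of midpoints are Minkowski midpoints.

Given $\eps\in(0,\frac14)$, put $b=\frac12+\eps$. There is then $r_0>0$ such that for $|z|\le10r_0$ and $r\le r_0$,
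\[
Z_{1/2}\big(B(z-2r\partial_t,r),\,z+2r\partial_t\big)\subseteq B(z,br).
\]
After decreasing $r_0$, \eqref{eq-mc} gives $m(B(z,br))\ge(1-\eps)2^{-N}m(B(z-2r\partial_t,r))$. Iterating this moves the center by at most $8r_0$. As $m$ has full support,
\[
m(B(z,b^jr_0))\ge c\big((1-\eps)2^{-N}\big)^j\qquad(|z|\le r_0,\ j\in\mathbb N)
\]
with $c>0$. A fixed compact set contains at least $c'b^{-jn}$ disjoint balls of this kind. Thus $b^{-n}(1-\eps)2^{-N}\le1$, and $\eps\searrow0$ gives $n\le N$.
\end{pr}

\subsection{Non-branching spaces}

Throughout this subsection $X$ is as in Theorem \ref{thm-ae}. The measure $m$ has no atoms. Indeed, if $m(\{x\})>0$ and $x\ll y$, then by \eqref{eq-mc} the sets $Z_t(x,y)$ would be uncountably many disjoint subsets of $J(x,y)$ of positive measure.

Let $\mathcal U$ be the set of pairs $x\ll y$ joined by exactly one geodesic $\gamma^{xy}$. It is Borel, since $\diam Z_t(x,y)$ is upper semicontinuous, and $\gamma^{xy}_t$ is continuous on $\mathcal U\times[0,1]$. The next lemma is of a standard type, cf.\ \cite{CM24,Bra23}.

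\begin{lem}[Almost everywhere uniqueness and compression]\label{lem-uni}
For $m\otimes m$-almost all $x\ll y$ one has $(x,y)\in\mathcal U$. For each compact $Y$ there is $\kappa$ such that, for $x,y\in Y$, $t\in(0,1)$ and Borel $E$,
\begin{align}
m\{x'\in Y:(x',y)\in\mathcal U,\ \gamma^{x'y}_t\in E\}&\le(1-t)^{-N}e^{\kappa t}m(E),\label{eq-c1}\\
m\{y'\in Y:(x,y')\in\mathcal U,\ \gamma^{xy'}_t\in E\}&\le t^{-N}e^{\kappa}m(E).\label{eq-c2}
\end{align}
\end{lem}
\begin{pr}
Fix $y$ and a compact set $B\subseteq I^-(y)$ of points $x$ with $(x,y)\notin\mathcal U$. By non-branching, $(z,y)\in\mathcal U$ for all $z\in Z_t(B,y)$ and $0<t<1$. So $Z_t(B,y)$ is disjoint from $B$. By regularity it lies in any given neighborhood of $B$ once $t$ is small. Hence $m(Z_t(B,y))\to0$, and \eqref{eq-mc} gives $m(B)=0$. The two estimates follow by applying \eqref{eq-mc} and its time reversal to compact subsets of the sets on the left.
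\end{pr}

For compact $A$ with $m(A)>0$ define
\[
\Theta(A)=\lim_{\delta\searrow0}\ \sup\Big\{\frac{m(A\cap J)}{\rho_N(J)}:J\text{ a diamond},\ \diam J\le\delta,\ m(A\cap J)>0\Big\}.
\]
We allow the value $\infty$ and put $\sup\emptyset=0$. The following proposition replaces the doubling argument of the metric theory. Its proof finds a doubling property for truncated past cones at most points of a random geodesic, and converts it into a diamond of large measure by Fubini's theorem.

\begin{prop}[Diamonds of large measure]\label{prop-key}
If $A$ is compact and $m(A)>0$, then $\Theta(A)>0$.
\end{prop}
\begin{pr}
As $\Theta$ is monotone, we may shrink $A$. So assume that $A\subseteq I^+(o)$ for some $o$, and that $\tau\ge\tau_0>0$ on $A\times B$ for a compact set $B$ with $m(B)>0$. Put $Y=J(A,B)$ and $u=\tau(o,\cdot)$, and let $\ell$ be the oscillation of $u$ on $Y$. Then $u(w)-u(w')\ge\tau(w',w)$ for $w'\le w$ in $Y$. For $w\in Y$ set
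\[
C(w,r)=\{w'\in Y:w'\le w,\ u(w)-u(w')\le r\},\qquad V(w,r)=m(C(w,r)).
\]
By regularity, $w'\le w$ and $u(w')=u(w)$ force $w'=w$. By compactness, $\diam C(w,r)\to0$ uniformly in $w$ as $r\searrow0$. Moreover,
\begin{equation}\label{eq-nest}
w'\in C(w,a)\quad\Longrightarrow\quad C(w',r)\subseteq C(w,r+a).
\end{equation}
All constants below are independent of $t$ and $r$.

\emph{Step 1: a random geodesic.} Choose $x\in A$ and $y\in B$ independently and uniformly with respect to $m$, and let $\gamma=\gamma^{xy}$. By \eqref{eq-c1}, the law of $(\gamma_s,\gamma_1)$ is at most $C\,m\otimes m$ for $s\le\frac12$. The point $\gamma_{s+t}$ is the $\frac t{1-s}$-intermediate point of this pair. So \eqref{eq-c2} gives
\begin{equation}\label{eq-law}
\mathrm{law}(\gamma_s,\gamma_{s+t})\le C_1t^{-N}\,m\otimes m\qquad(0\le s\le\tfrac12,\ 0<t\le\tfrac14).
\end{equation}
As $s\searrow0$, the point $\gamma_s$ approaches $A$ uniformly, and its law stays bounded by $Cm$. Thus $\mathbb P(\gamma_s\notin A)\to0$. Fix $s_1\le\frac14$ such that this probability is at most $\frac18$ for $s\le2s_1$.

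Now let $s$ be uniform on $[s_1,2s_1]$ and independent of $\gamma$. For $t\le s_1$ put
\[
z^-=\gamma_{s-t},\qquad z=\gamma_s,\qquad z^+=\gamma_{s+t},\qquad r=16\ell t/s_1.
\]
Since $u\circ\gamma$ is increasing, $\mathbb E[u(z^+)-u(z^-)]\le2t\ell/s_1=r/8$. Hence, except with probability $\frac18$,
\begin{equation}\label{eq-e1}
z^-\in C(z,r)\quad\text{and}\quad z\in C(z^+,r).
\end{equation}
By \eqref{eq-law}, the probability that $z^-\in C(z,r)$ and $V(z,r)<\lambda r^N$ is at most $C_1t^{-N}m(Y)\lambda r^N$. Fix $\lambda>0$ so that this equals at most $\frac18$.

\emph{Step 2: doubling along a sequence of scales.} Let $\tilde\gamma\colon[\alpha,\beta]\to Y$ be $\gamma$ reparametrized by $u$, and extend it by its endpoint for $\sigma>\beta$. Define
\[
f(\sigma,r)=\log\big(V(\tilde\gamma_\sigma,r)+r^N\big),\qquad\Phi(r)=\mathbb E\int_\alpha^\beta f(\sigma,r)\,d\sigma.
\]
For $r\le1$ we have $N\log r\le f\le\log(m(Y)+1)$, so $N\ell\log r\le\Phi(r)\le C$. Since $\log3<2$, there is a sequence $r\searrow0$ along which $\Phi(3r)-\Phi(r)\le2N\ell$. We take $r$ from this sequence.

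By \eqref{eq-nest}, $G(\sigma):=f(\sigma+r,3r)-f(\sigma,r)$ is nonnegative. Shifting the interval of integration by $r$ costs $O(r|\log r|)$. So $\mathbb E\int_\alpha^\beta G\,d\sigma\le2N\ell+1$ for small $r$. As $u\circ\gamma$ increases at rate at least $\tau_0$,
\[
\mathbb E\,G(u(z))\le\frac{2N\ell+1}{s_1\tau_0}=:\frac L8.
\]
By Markov's inequality, $G(u(z))\le L$ except with probability $\frac18$. If \eqref{eq-e1} holds, then $z^+\in C(\tilde\gamma_{u(z)+r},r)$. If also $G(u(z))\le L$ and $V(z,r)\ge\lambda r^N$, then \eqref{eq-nest} yields
\[
V(z^+,2r)\le V(\tilde\gamma_{u(z)+r},3r)\le e^L\big(V(z,r)+r^N\big)\le C_2V(z,r),
\]
where $C_2=e^L(1+1/\lambda)$.

\emph{Step 3: finding the diamond.} For $q\in Y$ let
\[
A_q=\{w\in A\cap C(q,r):V(q,2r)\le C_2V(w,r)\}.
\]
We have excluded four events of probability at most $\frac18$, so $\mathbb P(z\in A_{z^+})\ge\frac12$. By \eqref{eq-law} there is $q\in Y$ with $m(A_q)\ge t^N/(2C_1m(Y))$. In particular $V(q,2r)>0$.

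If $w\in A_q$ and $p\in C(w,r)$, then $p\in C(q,2r)$ and $w\in J(p,q)$. Fubini's theorem gives
\[
\int_{C(q,2r)}m(A\cap J(p,q))\,dm(p)\ge\int_{A_q}V(w,r)\,dm(w)\ge\frac{m(A_q)}{C_2}\,V(q,2r).
\]
So some $p\in C(q,2r)$ satisfies $m(A\cap J(p,q))\ge m(A_q)/C_2\ge cr^N$. Here $p\ne q$ because $m$ has no atoms. Finally, $\tau(p,q)\le2r$, and $J(p,q)\subseteq C(q,2r)$ has diameter tending to zero.
\end{pr}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-ae}:}]
Call a compact set $A$ of positive measure \emph{good} if there is $c>0$ with $\Theta(A')>c$ for all compact $A'\subseteq A$ of positive measure.

Suppose that a compact set $A_0$ of positive measure has no good subset. For each $j\ge1$, a maximal disjoint family of compact subsets with positive measure and $\Theta\le1/j$ then covers almost all of $A_0$. Choose finitely many members whose union $A_j$ satisfies $m(A_0\setminus A_j)\le2^{-j-1}m(A_0)$. They have positive mutual distances, so $\Theta(A_j)\le1/j$. The set $\bigcap_jA_j$ has positive measure and $\Theta=0$, contradicting Proposition \ref{prop-key}. Thus countably many disjoint good sets cover almost all of $X$.

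Let $A$ be good with constant $c$, and let $\delta>0$. Take a maximal disjoint family of compact sets $A_i\subseteq A$ of positive measure, each contained in a diamond $J_i$ with $\diam J_i\le\delta$ and $c\rho_N(J_i)\le m(A_i)$. By goodness their union $A^\delta$ has full measure in $A$, and $\V^N_\delta(A^\delta)\le m(A)/c$. Hence $\bigcap_jA^{1/j}$ has full measure in $A$ and finite $\V^N$-measure. Remove from it an $m$-null set carrying the singular part of $\V^N$. The union of the resulting sets is the required $R$.
\end{proof}

\subsection{Branching spaces}

\begin{prop}[No bound from measure contraction alone]\label{prop-branch}
Equip $\R^{1+k}$ with the Minkowski causal relations, Lebesgue measure $m$ and the time separation $\tau=(\Delta t-|\Delta x|)_+$. This measured space satisfies $\TMCP(0,N)$ in both time directions for every $N>1$, but $\dims(m)\ge(k+1)/2$.
\end{prop}
\begin{pr}
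Straight causal lines are maximal, so this is a measured space. Write the points of $I^-(0)$ as $(-a-|x|,x)$ with $a>0$, so that $dm=da\,dx$. For $\alpha>0$ and $\lambda$ decreasing from $1$ to $0$, the maps $(a,x)\mapsto(\lambda a,\lambda^\alpha x)$ move each point along a geodesic to $0$. Their Jacobian is $\lambda^{1+\alpha k}$, so they multiply $U_N$ by $\lambda$ for $N=1+\alpha k$. Translations and time reversal give the first claim.

With $n=k+1$, a diamond of diameter at most $\delta$ has measure
\[
\omega_n(\Delta t^2-|\Delta x|^2)^{n/2}\le\omega_n(2\delta)^{n/2}\tau^{n/2}.
\]
So $\V^{n/2}$ is infinite on every set of positive measure.
\end{pr}

\section{A $\mathsf{TCD}$-space of infinite geometric dimension}\label{sec-ex}

We first construct a two-dimensional base with a height function $h$ that is concave along geodesics. Diamonds that touch $\{h=0\}$ and have vertices at height $w$ will have time separation at least a negative power of $|\log w|$. We then multiply by $\R^2_1$ and cut out a convex subset that narrows as $h\searrow0$. The idea of placing the large dimension on a negligible boundary is borrowed from the Riemannian examples of Pan and Wei \cite{PW22}, where the dimension is necessarily still at most $N$.

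\subsection{The base}

Let $F(h)=h\log(1+1/h)$, $F(0)=0$ and $U(h)=\int_0^hF$. For $h>0$ we have $0<F<1$ and $0<F'(h)<F(h)/h$, and $F(h)/h$ decreases strictly from $\infty$ to $0$.

\begin{lem}[Height functions of geodesics]\label{lem-bvp}
For $h_0,h_1\ge0$ and $S>0$, the equation $\ddot\zeta=-F(\zeta)$ has exactly one solution $\zeta=\zeta_{h_0,h_1,S}$ on $[0,S]$ that has boundary values $h_0,h_1$ and is positive on $(0,S)$. It depends continuously in $C^1$ on the data, and smoothly where $h_0,h_1>0$. In the latter case, the solution of
\[
\ddot j+F'(\zeta)j=0,\qquad j(0)=0,\quad\dot j(0)=1,
\]
is positive and concave on $(0,S]$.
\end{lem}
\begin{pr}
For small $c>0$, the function $c\sin(\pi s/S)$ is a subsolution lying below the supersolution $\max(h_0,h_1)+s(S-s)/2$. Monotone iteration gives a solution between them.

Uniqueness follows from the classical argument for sublinear equations, cf.\ \cite{BO86}. For two solutions $\zeta,\tilde\zeta$, the Wronskian $\dot\zeta\tilde\zeta-\zeta\dot{\tilde\zeta}$ is strictly increasing on each component of $\{\zeta>\tilde\zeta\}$. But it is nonnegative at the left end and nonpositive at the right end. Continuity follows from uniqueness, the two barriers and $|\ddot\zeta|\le1$.

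If $h_0,h_1>0$, then $\zeta>0$ solves $\ddot\zeta+(F(\zeta)/\zeta)\zeta=0$. Sturm's comparison theorem gives $j>0$ on $(0,S]$, so $\ddot j<0$. The implicit function theorem gives smoothness.
\end{pr}

We now choose a Lagrangian with these extremals. For $E>0$, $h>0$ and $v\in\R$ put
\begin{gather*}
\psi(E)=\frac1{E(1+\log^2E)},\qquad e(E)=\int_E^\infty\psi\in(0,\pi),\qquad\En(h,v)=U(h)+\frac{v^2}2,\\
P(h,v)=\int_0^v\psi(\En(h,w))\,dw,\qquad r(h)=\int_0^hP(h',\infty)\,dh',\\
\Lambda(h,v)=vP(h,v)+e(\En(h,v))=\int_0^\infty\max(|v|,w)\,\psi(\En(h,w))\,dw.
\end{gather*}
For small $h$ we have $h^2/3\le U(h)\le h^2\log(1+1/h)$. Splitting the integral at $w=U^{1/4}$ gives $P(h,\infty)\le CU^{-1/2}|\log U|^{-2}\le C'h^{-1}|\log h|^{-2}$, so $r$ is finite. Since $\psi$ decreases, $r(h)\ge h\sqrt{2U}\,\psi(2U)$. Hence $r$ is a homeomorphism of $[0,\infty)$, and
\begin{equation}\label{eq-r}
r(h)\ge c|\log h|^{-5/2}\qquad\text{for small }h.
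\end{equation}

We have $\partial_v\Lambda=P$, $\partial_vP=\psi(\En)>0$ and $\partial_h\Lambda=v\,\partial_hP-\psi(\En)F$. So the Euler--Lagrange equation of $\Lambda$ is $\ddot\zeta=-F(\zeta)$. Moreover,
\begin{equation}\label{eq-L}
r'(h)|v|\le\Lambda(h,v)\le r'(h)|v|+\pi,\qquad\Lambda(h,v')\ge e(\En(h,v))+P(h,v)v'.
\end{equation}
The last inequality expresses strict convexity, and it is an equality only for $v'=v$. Define
\[
\A(h_0,h_1,S)=\int_0^S\Lambda(\zeta,\dot\zeta)\,ds,\qquad\zeta=\zeta_{h_0,h_1,S},
\]
and $\A(h_0,h_1,0)=|r(h_1)-r(h_0)|$.

\begin{lem}[Properties of the action]\label{lem-act}
The function $\A$ is continuous on $[0,\infty)^3$. In $S$ it is $\pi$-Lipschitz and increases strictly to $\infty$. Furthermore,
\begin{equation}\label{eq-sub}
\A(h_0,h_2,S+S')\le\A(h_0,h_1,S)+\A(h_1,h_2,S').
\end{equation}
If $S+S'>0$, equality holds exactly when $h_1=\zeta_{h_0,h_2,S+S'}(S)$.
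\end{lem}
\begin{pr}
For positive arguments, the first variation formula reads
\begin{equation}\label{eq-dA}
d\A=P(h_1,\dot\zeta(S))\,dh_1-P(h_0,\dot\zeta(0))\,dh_0+e(\En)\,dS,
\end{equation}
where $\En$ is the conserved energy of $\zeta$. As $|P|<r'$, the function $\A$ is Lipschitz in the variables $(r(h_0),r(h_1),S)$ and extends continuously to the boundary.

This extension agrees with our definition. For $S>0$ this is seen by restricting $\zeta$ to $[\delta,S-\delta]$ and letting $\delta\searrow0$. For $S\searrow0$ it follows from \eqref{eq-L}, since $\zeta$ is concave and at most $\max(h_0,h_1)+S^2/8$. By the $C^1$-continuity in Lemma \ref{lem-bvp}, \eqref{eq-dA} remains valid on the faces $h_0=0$ and $h_1=0$ for the remaining variables. In particular $0<\partial_S\A<\pi$. For any $b>h_0$, distinguishing whether $\zeta$ reaches height $b$ gives $\A\ge\min\{r(b)-r(h_0),\,S\,e(U(b))\}$. So $\A\to\infty$ as $S\to\infty$.

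Let $S,S'>0$ and $\tilde\zeta=\zeta_{h_1,h_2,S'}$. By \eqref{eq-dA} and \eqref{eq-L},
\[
\frac d{ds}\A(h_0,\tilde\zeta(s),S+s)\le\Lambda(\tilde\zeta(s),\dot{\tilde\zeta}(s))\qquad(0<s<S').
\]
Integration gives \eqref{eq-sub}. Equality at some $s$ means that $\zeta_{h_0,\tilde\zeta(s),S+s}$ and $\tilde\zeta(\cdot-S)$ have the same Cauchy data at $S+s$. They then fit together to form $\zeta_{h_0,h_2,S+S'}$, which therefore takes the value $h_1$ at $S$. The converse is clear. If $S$ or $S'$ vanishes, the claims follow from the strict inequality $|P|<r'$ in \eqref{eq-dA}.
\end{pr}

On the base $\R\times[0,\infty)$, declare $(t_0,h_0)\le(t_1,h_1)$ if $t_1-t_0\ge|r(h_1)-r(h_0)|$. For such points define $\tau_B\ge0$ by
\[
\A(h_0,h_1,\tau_B)=t_1-t_0,
\]
and put $\tau_B=0$ for all other pairs. By Lemma \ref{lem-act}, $\tau_B$ is continuous and satisfies the reverse triangle inequality. It is positive exactly when the inequality defining $\le$ is strict, and
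\begin{equation}\label{eq-tb}
\pi\tau_B\ge t_1-t_0-|r(h_1)-r(h_0)|.
\end{equation}
If $S=\tau_B>0$, there is exactly one $\lambda$-intermediate point for each $\lambda\in[0,1]$, namely
\[
\Big(t_0+\int_0^{\lambda S}\Lambda(\zeta,\dot\zeta),\ \zeta(\lambda S)\Big),\qquad\zeta=\zeta_{h_0,h_1,S}.
\]
Where $h_0,h_1,\tau_B>0$, both $\tau_B$ and this point are smooth functions of the endpoints.

\subsection{The space}

Let $\tau_F$ be the time separation of $\R^2_1$, with time coordinate $\xi_0$ and space coordinate $\xi_1$. Set
\begin{gather*}
X=\{(t,h,\xi_0,\xi_1):|\xi_0|\le h,\ |t|+r(h)<1,\ |\xi_0|+|\xi_1|<1\},\\
\tau=\Psi(\tau_B,\tau_F),\qquad\Psi(a,b)=\int_0^1a^sb^{1-s}\,ds=\frac{a-b}{\log a-\log b}.
\end{gather*}
Let $\le$ be the product order, let $x\ll y$ mean $\tau(x,y)>0$, and let $m$ be Lebesgue measure in these coordinates. It is finite and has full support. With $|\cdot|$ the Euclidean norm in the coordinates $(t,r(h),\xi_0,\xi_1)$, put
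\[
d(x,y)=|x-y|+|\delta(x)^{-1}-\delta(y)^{-1}|,\qquad\delta=\min\{1-|t|-r(h),\,1-|\xi_0|-|\xi_1|\}.
\]
This metric is proper and locally bi-Lipschitz to $|x-y|$. The set $X$ is relatively open in $\{|\xi_0|\le h\}$, so it is a four-dimensional topological manifold with boundary.

\begin{lem}[Causality and geodesics]\label{lem-X}
$X$ is a regular, timelike non-branching measured space. For $x\ll y$, the set $Z_\lambda(x,y)$ consists of one point $G_\lambda(x,y)$, whose components are the $\lambda$-intermediate points in the base and in $\R^2_1$.
\end{lem}
\begin{pr}
The function $\Psi$ is continuous, vanishes on the axes, and is strictly increasing in each variable on the open quadrant. By H\"older's inequality it is superadditive. If the sum of two vectors lies in the open quadrant, equality holds only when they are proportional. So $\tau$ is continuous and satisfies the reverse triangle inequality, and the only possible intermediate points are those stated.

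These points belong to $X$. Indeed, along the curve they form, $h$ is concave and $\xi_0$ is affine, and the other two constraints define a causally convex set. This gives maximal curves for $x\ll y$, and regularity. Non-branching follows from uniqueness for $\ddot\zeta=-F(\zeta)$ in $\{h>0\}$.

If $x<y$ and $\tau(x,y)=0$, interpolate $(h,\xi_0,\xi_1)$ affinely and choose $t$ so that $t-|r(h)-r(h(x))|$ is affine. This is a causal curve in $X$ from $x$ to $y$, and it is necessarily maximal.

The order is closed, and diamonds are compact and shrink as their vertices converge to a common point. The Euclidean length of a causal curve is at most $\sqrt2$ times the increase of $t+\xi_0$. So causal curves have Lipschitz parametrizations, and $X$ is non-totally imprisoning. Finally, every $x$ lies in the closure of $I^\pm(x)$: increase $h$ by $\eps$, and change $\xi_0$ by $\pm\eps$ and $t$ by $\pm2(r(h+\eps)-r(h))$. Hence chronological diamonds form a neighborhood basis and serve as localizing neighborhoods.
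\end{pr}

\begin{prop}[A segment of infinite dimension]\label{prop-inf}
Let $\Sigma=\{(0,0,0,\xi_1):|\xi_1|\le\frac12\}$. Then $\V^s(\Sigma)=\infty$ for every $s>0$.
\end{prop}
\begin{pr}
Suppose that $J(x,y)$ meets $\Sigma$ in an interval of length $w>0$. In $\R^2_1$ this forces $\tau_F\ge w$, $\xi_0(x)\le-w/2$ and $\xi_0(y)\ge w/2$. By the definition of $X$, it follows that $h(x),h(y)\ge w/2$.

In the base we have $t(x)\le-r(h(x))$ and $t(y)\ge r(h(y))$. So \eqref{eq-tb} gives $\pi\tau_B\ge2r(w/2)$. By \eqref{eq-r}, for small $w$,
\[
\tau(x,y)\ge\Psi(c|\log w|^{-5/2},w)\ge c'|\log w|^{-7/2}.
\]
Thus $\tau(x,y)^s/w\to\infty$ uniformly as $\diam J(x,y)\to0$. In any covering of $\Sigma$ the lengths $w$ sum to at least $1$, which proves the claim.
\end{pr}

\subsection{The curvature-dimension condition}

Fix $\p\in(0,1)$ and put $c=\tau^\p$. The set $X^\circ=X\cap\{|\xi_0|<h\}$ is open in $\R^4$, has full measure, and contains the geodesics between its points. On chronological pairs in $X^\circ$, both $c$ and $G_\lambda$ are smooth.

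\begin{lem}[Distortion and twist]\label{lem-jac}
For $x\ll y$ in $X^\circ$ and $\lambda\in(0,1)$,
\[
\det D_xG_\lambda\ge(1-\lambda)^4,\qquad\det D_yG_\lambda\ge\lambda^4.
\]
The map $y\mapsto d_xc(x,y)$ is injective with invertible differential.
\end{lem}
\begin{pr}
Let $\zeta_v$ solve $\ddot\zeta=-F(\zeta)$ with $\zeta_v(0)=h_0$ and $\dot\zeta_v(0)=v$. Then $j=\partial_v\zeta_v$ is the function in Lemma \ref{lem-bvp}. Consider the polar coordinates
\[
(S,v)\mapsto\Big(t_0+\int_0^S\Lambda(\zeta_v,\dot\zeta_v),\ \zeta_v(S)\Big)
\]
on the base. The partial derivatives of this map are $(\Lambda,\dot\zeta_v)$ and $(Pj,j)$, so its Jacobian is $e(\En)j(S)>0$. In these coordinates the intermediate point map is $(S,v)\mapsto(\lambda S,v)$. Its Jacobian in the coordinates $(t,h)$ is therefore $\lambda j(\lambda S)/j(S)$, which is at least $\lambda^2$ by concavity of $j$. The factor $\R^2_1$ contributes another $\lambda^2$. The bound for $D_xG_\lambda$ follows from the time-reversing symmetry $(t,\xi_0)\mapsto(-t,-\xi_0)$.

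Use $(\tau_B,v,\tau_F,\theta)$ as coordinates for $y$, where $\theta$ is the rapidity in $\R^2_1$. By \eqref{eq-dA},
\[
d_xc=\partial_1(\Psi^\p)\,\frac{-dt+P(h_0,v)\,dh}{e(\En(h_0,v))}+\partial_2(\Psi^\p)\,(-\cosh\theta\,d\xi_0+\sinh\theta\,d\xi_1).
\]
Since $\partial_vP>0$, ratios of the components determine $v$ and $\theta$ smoothly. The covector then determines $\nabla(\Psi^\p)$. This in turn determines $(\tau_B,\tau_F)$ smoothly, because $\Psi^\p$ has negative definite Hessian on the open quadrant.
\end{pr}

The last step adapts the Jacobian argument of Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS01}.

\begin{prop}[Displacement concavity]\label{prop-tcd}
$X$ satisfies $\TCD(0,4)$.
\end{prop}
\begin{pr}
Let $\mu_i=\rho_im$, $i=0,1$, have finite entropy, and let $\pi$ be an optimal coupling concentrated on chronological pairs. Set $\mu_\lambda=(G_\lambda)_\#\pi$. By the reverse triangle inequality for $\ell_\p$, this is an $\ell_\p$-geodesic and the couplings $(G_\lambda,G_{\lambda'})_\#\pi$ are optimal.

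Let $\Gamma$ be the set of chronological pairs in $\operatorname{supp}\pi\cap(X^\circ)^2$. As $\ll$ is open, the usual rearrangement argument shows that permuting the targets of finitely many pairs in $\Gamma$ cannot increase the sum of the values of $c$, provided all permuted pairs are chronological.

\emph{Injectivity.} Fix $\lambda\in(0,1)$. Suppose that $(x,y),(x',y')\in\Gamma$ have time separations $a,a'$ and the same image under $G_\lambda$. Then
\[
\tau(x,y')\ge\lambda a+(1-\lambda)a',\qquad\tau(x',y)\ge\lambda a'+(1-\lambda)a.
\]
The rearrangement property and strict concavity of $a\mapsto a^\p$ force $a=a'$ and equality in both inequalities. Non-branching gives $(x,y)=(x',y')$. So $G_\lambda$ is injective on $\Gamma$.

\emph{Local potentials.} Cover $\Gamma$ by countably many products $Q_0\times Q_1$ of closed balls in $X^\circ$ on which $\tau>0$. Partition $\Gamma$ into Borel sets $\Gamma_i$ subordinate to this cover. Each $\Gamma_i$ is $c$-cyclically monotone. The Rockafellar--R\"uschendorf construction \cite[Thm.~5.10]{Vil09} gives a finite function $\phi$ on $Q_0$ with two properties. It is a supremum of functions $c(\cdot,y)+\mathrm{const}$ with $y\in Q_1$, and $\phi-c(\cdot,y)$ is minimal at $x$ whenever $(x,y)\in\Gamma_i$.

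Thus $\phi$ is semiconvex, and by Alexandrov's theorem $d\phi$ is differentiable almost everywhere with symmetric derivative. By Lemma \ref{lem-jac}, the equation $d\phi(x)=d_xc(x,y)$ determines $y=T(x)$ as a smooth function of $(x,d\phi(x))$. So, up to a $\pi$-null set, $\Gamma_i$ is the graph of a map $T$ that is differentiable relative to its domain.

\emph{The Jacobian inequality.} Put $T_\lambda=G_\lambda(\cdot,T)$, $y=T(x)$, $z=T_\lambda(x)$ and $c_\lambda=\lambda^{1-\p}c$. The reverse triangle inequality and concavity give $c(x',y)\ge c_\lambda(x',z)+c_{1-\lambda}(z,y)$ for $x'$ near $x$, with equality at $x'=x$. Hence the symmetric matrices
\[
A=D^2\phi(x)-D^2_{xx}c(x,y),\qquad B=D^2_{xx}c(x,y)-D^2_{xx}c_\lambda(x,z)
\]
are positive semidefinite. We also obtain the identity $d_xc(x,y)=(d_xc_\lambda)(x,G_\lambda(x,y))$, valid for all chronological pairs in $X^\circ$. Differentiate this identity and the equation for $T$. With the invertible matrix $M=D^2_{xz}c_\lambda(x,z)$ we find
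\[
B=M\,D_xG_\lambda,\qquad A=M\,D_yG_\lambda\,DT,\qquad M\,DT_\lambda=A+B.
\]
Minkowski's determinant inequality and Lemma \ref{lem-jac} now give
\[
|\det DT_\lambda|^{1/4}\ge(1-\lambda)+\lambda|\det DT|^{1/4}.
\]

Let $\rho^i\le\rho_0$ be the density of the first marginal of $\pi|_{\Gamma_i}$. By the area formula and the injectivity of $G_\lambda$ on $\Gamma$, we have $\mu_\lambda=\rho_\lambda m$ and, almost everywhere on $\Gamma_i$,
\[
\rho_\lambda(T_\lambda)|\det DT_\lambda|=\rho^i,\qquad\rho_1(T)|\det DT|\ge\rho^i.
\]
Consequently, for $\pi$-almost every $(x,y)$,
\[
\rho_\lambda(G_\lambda(x,y))^{-1/4}\ge(1-\lambda)\rho_0(x)^{-1/4}+\lambda\rho_1(y)^{-1/4}.
\]
Take logarithms, integrate, and apply Jensen's inequality to the convex function $(a,b)\mapsto\log((1-\lambda)\exp a+\lambda\exp b)$. This yields
\[
U_4(\mu_\lambda)\ge(1-\lambda)U_4(\mu_0)+\lambda U_4(\mu_1).
\]
In particular $\mu_\lambda$ has finite entropy, as $m(X)<\infty$. The same argument therefore applies to every subinterval of $[0,1]$, and $\lambda\mapsto U_4(\mu_\lambda)$ is concave.
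\end{pr}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-ex}:}]
Combine Lemma \ref{lem-X} with Propositions \ref{prop-inf} and \ref{prop-tcd}, and use that $\TCD(0,4)$ implies $\TCD(0,N)$ for $N\ge4$.
\end{proof}

\begin{thebibliography}{CMS01}
\addcontentsline{toc}{section}{References}

\bibitem[BO86]{BO86} H.~Brezis and L.~Oswald. Remarks on sublinear elliptic equations. \emph{Nonlinear Anal.}, 10:55--64, 1986.

\bibitem[Bra23]{Bra23} M.~Braun. R\'enyi's entropy on Lorentzian spaces. Timelike curvature-dimension conditions. \emph{J. Math. Pures Appl.}, 177:46--128, 2023.

\bibitem[BRZ25]{BRZ25} S.~Borza, C.~Rigoni, and O.~Zoghlami. Hausdorff dimension and failure of synthetic curvature bounds in the sub-Lorentzian Heisenberg group. arXiv:2509.06563, 2025.

\bibitem[CG12]{CG12} P.~T. Chru\'sciel and J.~D.~E. Grant. On Lorentzian causality with continuous metrics. \emph{Classical Quantum Gravity}, 29:145001, 2012.

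\bibitem[CGS26]{CGS26} M.~Che, S.~Gieger, and C.~S\"amann. Doubling for chronological diamonds in Lorentzian geometry. arXiv:2607.21423, 2026.

\bibitem[CM24]{CM24} F.~Cavalletti and A.~Mondino. Optimal transport in Lorentzian synthetic spaces, synthetic timelike Ricci curvature lower bounds and applications. \emph{Camb. J. Math.}, 12:417--534, 2024.

\bibitem[CMS01]{CMS01} D.~Cordero-Erausquin, R.~J. McCann, and M.~Schmuckenschl\"ager. A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb. \emph{Invent. Math.}, 146:219--257, 2001.

\bibitem[Fed69]{Fed69} H.~Federer. \emph{Geometric measure theory}. Springer, 1969.

\bibitem[GS07]{GS07} G.~W. Gibbons and S.~N. Solodukhin. The geometry of small causal diamonds. \emph{Phys. Lett. B}, 649:317--324, 2007.

\bibitem[KS18]{KS18} M.~Kunzinger and C.~S\"amann. Lorentzian length spaces. \emph{Ann. Global Anal. Geom.}, 54:399--447, 2018.

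\bibitem[Kub25]{Kub25} H.~Kubota. Volume comparison by timelike Lipschitz maps. arXiv:2505.11867, 2025.

\bibitem[Kub26]{Kub26} H.~Kubota. Lorentzian coarea inequality. arXiv:2605.09101, 2026.

\bibitem[Min15]{Min15} E.~Minguzzi. Convex neighborhoods for Lipschitz connections and sprays. \emph{Monatsh. Math.}, 177:569--625, 2015. Numbering as in arXiv:1308.6675.

\bibitem[Min23]{Min23} E.~Minguzzi. Further observations on the definition of global hyperbolicity under low regularity. \emph{Classical Quantum Gravity}, 40:185001, 2023.

\bibitem[MS22]{MS22} R.~J. McCann and C.~S\"amann. A Lorentzian analog for Hausdorff dimension and measure. \emph{Pure Appl. Anal.}, 4:367--400, 2022. Statements and numbering as in arXiv:2110.04386.

\bibitem[Pen65]{Pen65} R.~Penrose. A remarkable property of plane waves in general relativity. \emph{Rev. Modern Phys.}, 37:215--220, 1965.

\bibitem[PW22]{PW22} J.~Pan and G.~Wei. Examples of Ricci limit spaces with non-integer Hausdorff dimension. \emph{Geom. Funct. Anal.}, 32:676--685, 2022.

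\bibitem[Stu06]{Stu06} K.-T. Sturm. On the geometry of metric measure spaces. II. \emph{Acta Math.}, 196:133--177, 2006.

\bibitem[Vil09]{Vil09} C.~Villani. \emph{Optimal transport. Old and new}. Springer, 2009.

\end{thebibliography}
\end{document}
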